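\documentclass[a4paper,10pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}
\theoremstyle{remark}
\newtheorem{rmk}{Remark}[section]

\newcommand{\T}{\mathbb{T}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\eps}{\varepsilon}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\uF}{\underline{F}}
\newcommand{\tm}{\tilde m}

\title{Uniform bounds and relaxation in sup norm for discrete Boltzmann equations with large periodic data}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that, for any one-dimensional discrete Boltzmann equation with binary collisions and distinct speeds, bounded nonnegative periodic data of any size give a solution which is bounded uniformly in time. We also show that each component is asymptotic in sup norm to the sum of its mean and a travelling wave. For the Broadwell model, every periodic solution which is not a free wave converges exponentially in sup norm to a Maxwellian.
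\end{abstract}

\section{Introduction}
Discrete Boltzmann equations describe a gas whose particles can take only finitely many velocities. Since the work of Broadwell \cite{Broadwell} they have served as basic models in kinetic theory and in the theory of hyperbolic relaxation \cite{Gatignol,PI,TartarBook}. In one space dimension, with periodic boundary conditions, they are the semilinear hyperbolic systems
\begin{equation}\label{sys}
\partial_tf_i+c_i\partial_xf_i=Q_i(f):=\frac1{\kappa_i}\sum_{j,k,l=1}^nA_{ij}^{kl}\,(f_kf_l-f_if_j),\qquad t\geq0,\quad x\in\T=\R/\mathbb Z,
\end{equation}
where
\begin{itemize}
\item[(a)] $f_i(t,x)\geq0$ is the density of the species $i\in\{1,\dots,n\}$ and $\kappa_i>0$ is its multiplicity,
\item[(b)] the speeds $c_i\in\R$ are pairwise distinct, so that the system is strictly hyperbolic,
\item[(c)] the constants $A_{ij}^{kl}\geq0$ satisfy $A_{ij}^{kl}=A_{ji}^{kl}=A_{kl}^{ij}$, and $(i,j,k,l)$ is called a \emph{collision} when $A_{ij}^{kl}>0$,
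\item[(d)] each collision conserves momentum, $c_i+c_j=c_k+c_l$, and is nontrivial, $\{i,j\}\neq\{k,l\}$.
\end{itemize}
For a model with distinct velocities $v_i\in\R^d$, plane waves in a direction $\omega$ solve \eqref{sys} with $c_i=v_i\cdot\omega$, and (b) holds unless $\omega$ lies in one of finitely many hyperplanes.

The study of sup norm bounds for these systems began in 1974 with Nishida and Mimura \cite{NM}, who treated the Broadwell model on the line with small mass. Crandall and Tartar \cite{Tartar76} then used the entropy to get global existence for all bounded nonnegative data, in particular periodic ones, with a bound that grows with time. Global existence was later extended to general models and to boundary value problems \cite{CK,Kawashima}. On the line and for finite mass, Beale \cite{Beale85,Beale86} and Bony \cite{Bony} obtained bounds which are uniform in time. The mechanism there is that waves of different speeds separate, so that the total amount of interaction is finite.

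On the circle the waves never separate, and one is led to the following question: \emph{does a large periodic solution remain bounded for all time, and does it relax in sup norm?} To our knowledge this has stayed open since \cite{Tartar76}, even for the Broadwell model. Theorems \ref{thbound} and \ref{thasym} answer it for every system satisfying (a)--(d).

Our approach has features in common with the work of Bastin, Coron and Hayat \cite{BCH} on Input-to-State Stability (ISS) of small solutions of hyperbolic systems with boundary disturbances. They use an exponentially weighted functional equivalent to a sup norm, together with a feedback loop of gain less than one. The margin left by this gain is spent to separate the state from the disturbance, which gives an integrated Lyapunov inequality where no differential one is available. Like them we use exponential weights, and our argument can be read in similar terms, with the collisions as the feedback loop and the entropy production as the disturbance. The main difficulty is to create the margin. In sup norm the collision loop can have gain exactly one, and the damping of a species vanishes when its collision partners die out.

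Other large data results on a bounded interval are in weaker topologies. Slemrod \cite{Slemrod} described the large time behaviour of the Broadwell model with specular reflection in a weak topology, and Bose, Grzegorczyk and Illner \cite{BGI} proved $L^1$ convergence for some models with thermalizing walls. Near a Maxwellian one has the perturbative theory of Shizuta and Kawashima \cite{SK}. For the Boltzmann equation with continuous velocities in one space dimension, global strong solutions were built for truncated kernels in \cite{BCP,Wynter}, and Zhu \cite{Zhu} recently obtained pointwise bounds on every finite time interval for hard spheres.

The results are stated in Section \ref{secmain} and compared with earlier ones in Section \ref{seccomp}. The Lyapunov function is defined in Section \ref{secV}, and the two theorems are proved in Sections \ref{secbound} and \ref{secasym}.

\section{Main results}\label{secmain}
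We denote by $\|\cdot\|_p$ the norm of $L^p(\T)$ and set $\av\phi=\int_\T\phi\,dx$ and $\|f\|_\infty=\max_i\|f_i\|_\infty$. The masses, the entropy and the entropy production on a time interval $I$ are
\begin{gather*}
m_i(t)=\av{f_i(t)},\qquad H(f)=\sum_i\kappa_i\av{f_i\log f_i-f_i+1}\geq0,\\
D(I)=\sum_{i,j,k,l}A_{ij}^{kl}\int_I\int_\T\big(\sqrt{f_kf_l}-\sqrt{f_if_j}\big)^2dx\,dt.
\end{gather*}
A solution is a function which is bounded on compact time intervals and satisfies \eqref{sys} along almost every characteristic. The following result is classical (see \cite{PI,TartarBook}).

\begin{thm}[Local well-posedness]\label{thwp}
For every nonnegative $f^0\in L^\infty(\T;\R^n)$, system \eqref{sys} has a unique maximal solution with $f(0)=f^0$. It is nonnegative, it can be continued as long as it stays bounded, and
\begin{equation}\label{entropy}
H(f(t_1))+D([t_0,t_1])\leq H(f(t_0))\qquad\text{for }t_0\leq t_1.
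\end{equation}
\end{thm}

\subsection{The uniform bound}
\begin{thm}\label{thbound}
Assume (a)--(d) and let $H_0>0$. There exists $C>0$, depending only on the model and on $H_0$, such that for every nonnegative $f^0\in L^\infty(\T;\R^n)$ with $H(f^0)\leq H_0$ the solution is global and
\begin{equation}\label{mainbound}
\|f(t)\|_\infty\leq C\big(1+\|f^0\|_\infty\big)\qquad\text{for all }t\geq0.
\end{equation}
\end{thm}

\begin{rmk}
The data may vanish on sets of positive measure, and nothing is assumed on the equilibria or on the collision invariants of the model. Any other period reduces to period one by the scaling $f\mapsto Lf(Lt,Lx)$.
\end{rmk}

\subsection{The large time behaviour}
\begin{defn}
A vector $M\in[0,\infty)^n$ is an \emph{equilibrium} if $M_iM_j=M_kM_l$ for every collision. It is a \emph{Maxwellian} if moreover all its components are positive.
\end{defn}
Let $(e_i)$ be the canonical basis of $\R^n$, and let $\Sigma$ be the span of the vectors $e_i/\kappa_i+e_j/\kappa_j-e_k/\kappa_k-e_l/\kappa_l$ over all collisions. By (c), $m(t)\in m(0)+\Sigma$ for all $t$.

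\begin{thm}\label{thasym}
Let $f$ be a solution as in Theorem \ref{thbound}.
\begin{itemize}
\item[(i)] Every limit point of $m(t)$ as $t\to\infty$ is an equilibrium, and there exist $\Phi_i\in L^\infty(\T)$ with zero mean such that
\[
\lim_{t\to\infty}\|f_i(t,\cdot)-m_i(t)-\Phi_i(\cdot-c_it)\|_\infty=0,\qquad i=1,\dots,n.
\]
\item[(ii)] Assume that each species takes part in a collision. Then either $\min_im_i(t)\to0$, or there exist a Maxwellian $M\in m(0)+\Sigma$ and $C,\gamma>0$ such that
\begin{equation}\label{expo}
\|f(t)-M\|_\infty\leq Ce^{-\gamma t}\qquad\text{for all }t\geq0.
\end{equation}
\end{itemize}
\end{thm}

\begin{rmk}\label{rmkboundary}
By (i) and Jensen's inequality, the first alternative in (ii) requires an equilibrium in $m(0)+\Sigma$ with a vanishing component and with entropy at most $H(f^0)$. This is a finite-dimensional condition. Such boundary equilibria are a familiar obstacle for reaction networks, see \cite{DFT}.
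\end{rmk}

\section{Comparison with existing results and the Broadwell model}\label{seccomp}
The uniform bounds of \cite{Beale85,Beale86,Bony} depend on the total mass on the line. They apply to a periodic solution only after the data have been restricted to the domain of dependence of $[0,t]\times[0,1]$, whose mass is of order $t$. The resulting bound therefore grows with $t$, as do those of \cite{Tartar76,CK,Kawashima}. Estimate \eqref{mainbound} has no growth, and Theorem \ref{thasym}(i) is a periodic counterpart of Beale's decomposition into free waves.

The Broadwell model corresponds to $c=(1,0,-1)$ and $\kappa=(1,4,1)$:
\begin{equation}\label{broadwell}
(\partial_t+\partial_x)f_1=(\partial_t-\partial_x)f_3=-2\,\partial_tf_2=f_2^2-f_1f_3.
\end{equation}
For this model the description is complete.

\begin{cor}\label{corB}
Let $f$ be a periodic solution of \eqref{broadwell} with bounded nonnegative data. If $f_1^0=f_2^0=0$ or $f_2^0=f_3^0=0$, then $f$ is a free wave. In all other cases \eqref{expo} holds. Estimate \eqref{expo} also holds for all nonzero bounded nonnegative data on a bounded interval, with the specular reflection $f_1=f_3$ at both ends.
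\end{cor}
\begin{proof}
The quantities $m_1+2m_2$ and $m_3+2m_2$ are conserved, and they are both positive outside the two free cases. One of them vanishes at any equilibrium which is not a Maxwellian. Hence Theorem \ref{thasym} gives \eqref{expo}. A solution with specular reflection on $[0,1/2]$ extends to a periodic one by $(f_1,f_2,f_3)(t,-x)=(f_3,f_2,f_1)(t,x)$, and then $m_1=m_3$.
\end{proof}
The last case is the setting of \cite{Slemrod}. The convergence is now uniform and has an exponential rate.

\section{Definition of a Lyapunov function for the sup norm}\label{secV}
By (b) and (d), in any collision $\{i,j\}\cap\{k,l\}=\emptyset$, and we cannot have both $i=j$ and $k=l$. We set
\[
\alpha_{ij}=\frac1{\kappa_i}\sum_{k,l}A_{ij}^{kl},\qquad\cS=\{i:\alpha_{ii}>0\},\qquad P=\max_{i\neq j}\frac1{|c_i-c_j|},\qquad\theta=\frac{23}{24}.
\]
Thus $\cS$ is the set of species which collide with themselves, like $f_2$ in \eqref{broadwell}. We work on time windows of length $\tau=P/\eps$, where $\eps\in(0,1]$ is small. Disturbances will be split off with the inequality
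\begin{equation}\label{split}
(a+d)^2\leq(1+\eps)^2a^2+(1+1/\eps)^2d^2,
\end{equation}
which is the quadratic case of the one used in \cite{BCH}.

For $i\neq k$, the function $t\mapsto\phi(y+(c_i-c_k)t)$ has period at most $P$. Removing whole periods from an interval $J$, we get
\begin{equation}\label{avg}
\Big|\int_J\phi\big(y+(c_i-c_k)t\big)\,dt-|J|\av\phi\Big|\leq P\|\phi\|_1.
\end{equation}
Two free waves of the species $k$ and $l$ feed the species $i$ through the operator
\[
\Pi_i^{kl}(\phi,\psi)(y)=\frac1\tau\int_0^\tau\phi\big(y+(c_i-c_k)t\big)\,\psi\big(y+(c_i-c_l)t\big)\,dt.
\]
We measure its arguments with $[\phi]=\big(\sum_{\xi\in\mathbb Z}|\widehat\phi(\xi)|^4\big)^{1/2}$, which satisfies $[\phi]\leq\|\phi\|_2^2$.

\begin{lem}\label{lemF}
\begin{itemize}
\item[(i)] Every bounded probability density $p$ on $\T$ satisfies $[p-1]^2\leq\theta\|p-1\|_2^2$.
\item[(ii)] If $i,k,l$ are distinct and $\phi,\psi$ are real and bounded, then
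\[
\|\Pi_i^{kl}(\phi,\psi)\|_2^2\leq[\phi]\,[\psi]+4\eps\,[\,|\phi|\,]\,[\,|\psi|\,].
\]
\end{itemize}
\end{lem}
The proof is in Appendix \ref{appF}. Part (i) is a strict Young inequality in the spirit of Fournier \cite{Fournier}, and rests on a sumset argument of the kind used by Hal\'asz \cite{Halasz}. Part (ii) is a version of the Cauchy--Schwarz bound by Gowers' $U^2$ norm \cite{Gowers}.

\begin{defn}
For bounded $\phi\geq0$ let $X(\phi)=\|\phi\|_2^2/\av\phi$, with $X(0)=0$, and
\[
Y_i(\phi)=\|\phi\|_\infty+X(\phi)\ \text{ if }i\notin\cS,\qquad Y_i(\phi)=(1+\theta)\|\phi\|_\infty\ \text{ if }i\in\cS.
\]
Given $\Lambda>0$ and a state $f$ with masses $m_i$, we define
\begin{equation}\label{defV}
V(f)=\sum_i\kappa_ie^{-3\nu_i}Z_i,\qquad Z_i=\big(Y_i(f_i)-\Lambda m_i\big)_+,\qquad\nu_i=\tau\sum_{j\neq i}\alpha_{ij}m_j.
\end{equation}
\end{defn}
We have $X(\phi)\leq\|\phi\|_\infty\leq Y_i(\phi)\leq2\|\phi\|_\infty$. Since the entropy bounds the masses, $1+V(f)$ is equivalent to $1+\|f\|_\infty$ on the set $\{H\leq H_0\}$. The functionals $Y_i$ are translation invariant and positively homogeneous, and they are subadditive by the Cauchy--Schwarz inequality. Moreover, for positive constants $w_\pm$,
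\begin{equation}\label{distort}
w_-\phi\leq\psi\leq w_+\phi\quad\Longrightarrow\quad Y_i(\psi)\leq\frac{w_+^2}{w_-}\,Y_i(\phi).
\end{equation}

\begin{prop}\label{propV}
There exist positive constants $\tau,\Lambda,d_0,C$, depending only on the model and on $H_0$, with the following property. If $H(f^0)\leq H_0$, the solution exists on $I=[t_0,t_0+\tau]$ and $D(I)\leq d_0$, then
\[
1+V(f(t_0+\tau))\leq e^{CD(I)}\big(1+V(f(t_0))\big).
\]
\end{prop}

\begin{rmk}[Role of the three ingredients]
The term $X$ lowers the gain of the collision loop below one, through Lemma \ref{lemF}. The weight $e^{-3\nu_i}$ pays for the factor in \eqref{distort}. The threshold $\Lambda m_i$ removes the bulk of the gas, which keeps colliding forever. It is proportional to $m_i$ because the masses, and with them the damping rates, may have very different sizes.
\end{rmk}

\section{Proof of Theorem \ref{thbound}}\label{secbound}
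We write $O(\eps)$ for a quantity bounded by an \emph{absolute} constant times $\eps$, and we always take $\eps$ below a small absolute constant. The letter $C$ denotes constants which may depend on the model, on $H_0$, on $\eps$ and on the parameters already chosen.

\subsection{Estimates on a time window}
Let $I=[t_0,t_1]$ be an interval of existence with $|I|\leq\tau$. We write $D=D(I)$, and $m_i$, $\nu_i$, $Z_i$, $V$ and $Y_i=Y_i(f_i)$ stand for the values at time $t_0$. We set $f_i^\#(t,y)=f_i(t_0+t,y+c_it)$ for $0\leq t\leq|I|$, and
\[
F_i=\sup_tf_i^\#,\qquad\uF_i=\inf_tf_i^\#,\qquad q_i=\int_I\|Q_i(f)\|_1\,dt,\qquad N_{kl}=\int_I\av{f_kf_l}\,dt.
\]
Then $\uF_i\leq f_i(t_0)\leq F_i$ and $\av{F_i-\uF_i}\leq q_i$. By \eqref{entropy},
\begin{equation}\label{tail}
m_i\leq C,\qquad\av{(F_i-z)_+}\leq\frac C{\log z}+q_i\quad\text{for }z\geq2.
\end{equation}
For a collision $(i,j,k,l)$, the gain along the $i$-characteristics is
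\[
G_i^{kl}(y)=\int_0^{|I|}(f_kf_l)(t_0+t,y+c_it)\,dt.
\]
Its mean is $N_{kl}$, and \eqref{sys} gives
\begin{equation}\label{env}
F_i\leq f_i(t_0)+\frac1{\kappa_i}\sum_{j,k,l}A_{ij}^{kl}G_i^{kl}.
\end{equation}

\begin{lem}\label{lemW}
There exists $d_0\in(0,1]$ such that, if $D\leq d_0$, then
\begin{gather}
q_i^2\leq CD(m_i+D),\label{q1}\\
\max_i\|F_i\|_\infty\leq2\|f(t_0)\|_\infty+C.\label{crude}
\end{gather}
If in addition $|I|=\tau$, then for every collision $(i,j,k,l)$
\begin{gather}
|N_{ij}-\tau m_im_j|\leq O(\eps)\,\tau m_im_j+CD,\label{Nij}\\
m_km_l\leq(1+O(\eps))\,m_im_j+CD,\label{balance}
\end{gather}
and for every $i$
\begin{equation}\label{q2}
q_i^2\leq CD\Big(m_i\sum_j\alpha_{ij}m_j+D\Big).
\end{equation}
\end{lem}
\begin{proof}
For any $k\neq l$, \eqref{avg} gives a periodic form of Tartar's transversality estimate \cite{TartarBook},
\begin{equation}\label{transv}
(|I|-P)\av{\uF_k}\av{\uF_l}\leq N_{kl}\leq(\tau+P)\av{F_k}\av{F_l}.
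\end{equation}
The triangle inequality in $L^2$, for each collision, and the Cauchy--Schwarz inequality give
\begin{equation}\label{hell}
\big|\sqrt{N_{ij}}-\sqrt{N_{kl}}\big|\leq C\sqrt D,\qquad q_i^2\leq CD\Big(\sum_j\alpha_{ij}N_{ij}+D\Big).
\end{equation}
In each collision at least one of the two pairs satisfies \eqref{transv}. Hence $q=\max_iq_i$, which is finite, satisfies $q\leq C\sqrt D(1+q)$. So $q\leq C\sqrt D$ if $d_0$ is small. For a collision $(i,i,k,l)$, expanding the square in $D$ gives
\begin{equation}\label{self}
N_{ii}+N_{kl}\leq2\sqrt{N_{ik}N_{il}}+CD\leq2(\tau+P)\av{F_i}\sqrt{\av{F_k}\av{F_l}}+CD.
\end{equation}
By \eqref{transv} and \eqref{self}, $N_{ij}\leq C(m_i+q_i+D)$ whenever $\alpha_{ij}>0$. With \eqref{hell} this yields \eqref{q1}.

Next, by \eqref{avg},
\[
\|G_i^{kl}\|_\infty\leq(\tau+P)\big(z\av{F_k}+\|F_k\|_\infty\av{(F_l-z)_+}\big).
\]
We insert this in \eqref{env} and use \eqref{tail} with $z$ large and $d_0$ small. This gives \eqref{crude}, as in the argument of Crandall and Tartar.

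Let now $|I|=\tau$. By \eqref{q1}, $q_i\leq\eps m_i+CD$, so \eqref{transv} gives \eqref{Nij} when $i\neq j$. For a collision $(i,i,k,l)$ it gives $N_{k l}\geq(1-O(\eps))\tau\av{F_k}\av{F_l}-CD$. Inserting this in \eqref{self} and completing the square, we get $N_{ii}\leq(1+O(\eps))\tau\av{F_i}^2+CD$. Since also $N_{ii}\geq\tau\av{\uF_i}^2$, \eqref{Nij} holds for $i=j$ too. Finally \eqref{balance} and \eqref{q2} follow from \eqref{Nij}, \eqref{hell} and \eqref{split}.
\end{proof}

Until Section \ref{secend} we assume that $|I|=\tau$ and $D\leq d_0$. For $\lambda>0$ we introduce the peaks of $F_k$ and their mass,
\[
B_k=(F_k-\lambda m_k)_+,\qquad b_k=\av{B_k}.
\]

\begin{lem}\label{lemB}
For every $\sigma>0$ there exist $\lambda_\sigma,C_\sigma>0$, independent of the window and of the solution, such that for $\lambda\geq\lambda_\sigma$
\begin{align}
b_k&\leq\sigma+C_\sigma D&&\text{for every }k,\label{b1}\\
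b_km_k&\leq\sigma m_k^2+C_\sigma D&&\text{for every }k\in\cS,\label{b2}\\
b_km_l&\leq\sigma m_i+C_\sigma D&&\text{for every collision }(i,j,k,l).\label{b3}
\end{align}
\end{lem}
We defer the proof to Appendix \ref{appB}.

\subsection{Choice of the parameters}
Let
\[
\beta=\sqrt{\frac{1+\theta}2},\qquad\beta_1=\frac{2\beta+1}3,\qquad\beta_2=\frac{\beta+2}3,
\]
so that $\beta<\beta_1<\beta_2<1$. We fix an absolute constant $\eps$ so small that the finitely many factors $\beta+O(\eps)$ below are at most $\beta_1-\eps$, and the factors $1-O(\eps)$ are at least $\beta_2$. This fixes $\tau$.

For $\delta\in(0,1/2]$ let $\tm_j=\min(m_j,\delta)$. Let $K_i=4\kappa_i^{-1}\sum A$ if $i\in\cS$, where $\sum A$ is the sum of all the collision coefficients, and let $K_i=0$ otherwise. We define the rates
\[
s_i=\tau\sum_j\alpha_{ij}\tm_j+\tau K_i\tm_i,\qquad\mu_i=\nu_i+\tau(\alpha_{ii}+K_i)\tm_i.
\]
They satisfy $0\leq\mu_i-\nu_i\leq s_i\leq\mu_i\leq C$ and $s_i\leq C\delta$, with $C$ independent of $\delta$. We fix $\delta$ so small that
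\begin{equation}\label{elem}
s_i\leq\eps,\qquad e^{-\beta_2\mu_i}+\beta_1e^{3\mu_i}s_i\leq1.
\end{equation}
This is possible. Indeed, since $s_i\leq\mu_i$ and $\beta_1<\beta_2$, the second inequality holds when $\mu_i$ is below a positive absolute constant. For larger $\mu_i$ it follows from $s_i\leq C\delta$.

We then fix $\lambda\geq\max(\lambda_\sigma,2/\eps)$, with $\sigma=\delta/4$. The threshold $\Lambda$ will be chosen large after $\lambda$, and $d_0$ will be reduced last.

\subsection{The gain terms}
We set
\[
\Gamma_i=\frac1{\kappa_i}\sum_{j,k,l}A_{ij}^{kl}\,Y_i(G_i^{kl}),\qquad Y_i^*=Y_i+\Gamma_i,\qquad Z_i^*=\big(Y_i^*-(1+\eps)\Lambda m_i\big)_+,\qquad Y^*=\max_iY_i^*.
\]
By \eqref{env}, $\|F_k\|_\infty\leq Y_k^*$ for all $k$, and $(1+\theta)\|F_k\|_\infty\leq Y_k^*$ for $k\in\cS$.

\begin{lem}\label{lemG}
If $\Lambda$ is large enough, then for every collision $(i,j,k,l)$
\begin{equation}\label{gain}
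Y_i(G_i^{kl})\leq(\beta+O(\eps))\,\tau\Big(\frac{\tm_lZ_k^*+\tm_kZ_l^*}2+\Lambda\tm_jm_i\Big)+2\tau\sum_{r\in\cS}\tm_rZ_r^*+CD(1+Y^*).
\end{equation}
\end{lem}
\begin{proof}
Write $G=G_i^{kl}$. By \eqref{q1} there is a constant $C_1$ such that $m_r>C_1D$ implies $q_r\leq\eps m_r$. If $m_k\leq C_1D$, then $\av{F_k}\leq CD$, and \eqref{avg} gives $\|G\|_\infty\leq CDY^*$, which proves \eqref{gain}. The same holds if $m_l\leq C_1D$. We may therefore assume that $m_r>0$ and $q_r\leq\eps m_r$ for $r=k,l$.

\medskip\noindent\emph{Step 1: reduction to the peaks.} Up to translations, $F_kF_l\leq B_kB_l+\lambda m_kF_l+\lambda m_lF_k$. By \eqref{avg} and the Cauchy--Schwarz inequality,
\begin{equation}\label{Gsup}
G\leq\tau\,\Pi_i^{kl}(B_k,B_l)+Cm_km_l\leq(1+\eps)\tau\|B_k\|_2\|B_l\|_2+Cm_km_l.
\end{equation}
The set $\{B_k>0\}$ has measure at most $2/\lambda\leq\eps$, so $b_k^2\leq\eps\|B_k\|_2^2$. Lemma \ref{lemF}(i) gives
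\[
[B_k]^2\leq b_k^4+\theta b_k^2\|B_k\|_2^2\leq(\theta+\eps)\,b_k^2\|B_k\|_2^2,
\]
and $b_k\leq(1+\eps)m_k$. The same holds for $l$. If $k\neq l$, then $\av G\geq(1-\eps)^3\tau m_km_l$ by \eqref{transv}. The first inequality in \eqref{Gsup}, together with \eqref{split} and Lemma \ref{lemF}(ii), then gives
\[
X(G)\leq(\theta+O(\eps))\,\tau\|B_k\|_2\|B_l\|_2+Cm_km_l.
\]
Hence, whether or not $i\in\cS$,
\begin{equation}\label{YG}
Y_i(G)\leq(1+\theta+O(\eps))\,\tau\|B_k\|_2\|B_l\|_2+C_2m_km_l\qquad\text{if }k\neq l,
\end{equation}
where $C_2$ does not depend on $\Lambda$. If $k=l$, then \eqref{Gsup} gives \eqref{YG} with $2$ in place of $1+\theta$.

\medskip\noindent\emph{Step 2: size of the peaks.} Let $a_k=\min(m_k,4b_k)$. We call $k$ \emph{exceptional} if $k\in\cS$ and $4b_k>m_k$. In that case \eqref{b2} and $\sigma\leq1/8$ imply $m_k^2\leq CD$. We claim that
\begin{equation}\label{peaks}
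(1+\theta)\|B_k\|_2^2\leq a_kY_k^*\times
\begin{cases}
\beta^2+O(\eps)&\text{if }k\notin\cS,\\
1/4&\text{if }k\in\cS\text{ is not exceptional},\\
1+\eps&\text{if }k\text{ is exceptional}.
\end{cases}
\end{equation}
The last two cases follow from $\|B_k\|_2^2\leq b_k\|F_k\|_\infty$. If $k\notin\cS$, this inequality gives $\|B_k\|_2^2\leq b_kY_k^*$. Since $X(f_k(t_0))\leq Y_k/2$, we also have
\[
\|B_k\|_2^2\leq\|F_k\|_2^2\leq\|f_k(t_0)\|_2^2+2q_k\|F_k\|_\infty\leq\Big(\frac12+2\eps\Big)m_kY_k^*.
\]
These two bounds give the first case.

\medskip\noindent\emph{Step 3: conclusion.} By \eqref{b1}, \eqref{b3} and \eqref{balance},
\begin{equation}\label{ak}
a_k\leq\tm_k+CD,\qquad a_km_l\leq(1+O(\eps))\,\tm_jm_i+CD,
\end{equation}
and the same holds with $k$ and $l$ exchanged. Since $m_j\leq C\tm_j$, \eqref{balance} also shows that $C_2m_km_l\leq\eps\tau\Lambda\tm_jm_i+CD$ if $\Lambda$ is large.

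If one of $k,l$ is not exceptional, then \eqref{YG}, or its variant for $k=l$, and \eqref{peaks} give
\[
Y_i(G)-C_2m_km_l\leq(\beta+O(\eps))\,\tau\sqrt{a_ka_lY_k^*Y_l^*}\leq(\beta+O(\eps))\,\tau\,\frac{a_lY_k^*+a_kY_l^*}2.
\]
Using $Y_r^*\leq Z_r^*+(1+\eps)\Lambda m_r$ and \eqref{ak}, we obtain \eqref{gain}.

If both $k$ and $l$ are exceptional, we pair the factors in the other way:
\[
Y_i(G)-C_2m_km_l\leq\tau(a_kY_k^*+a_lY_l^*)\leq\tau(\tm_kZ_k^*+\tm_lZ_l^*)+CD(1+Y^*).
\]
Here we used $m_k^2+m_l^2\leq CD$. As $k,l\in\cS$, \eqref{gain} follows again.
\end{proof}

We multiply \eqref{gain} by $A_{ij}^{kl}/\kappa_i$ and sum over $j,k,l$. Since $\sum_{i,j}A_{ij}^{kl}=\kappa_k\alpha_{kl}=\kappa_l\alpha_{lk}$, and by the definition of $K_r$, we get numbers $E_i\geq0$ such that
\begin{gather}
\Gamma_i\leq(\beta+O(\eps))\,\Lambda s_im_i+E_i,\label{Gamma}\\
\sum_i\kappa_iE_i\leq(\beta+O(\eps))\sum_r\kappa_rs_rZ_r^*+CD(1+Y^*).\label{E0}
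\end{gather}
As $s_r\leq\eps$, \eqref{Gamma} implies
\begin{equation}\label{Zstar}
Z_r^*\leq Z_r+E_r,\qquad Y^*\leq C\Big(1+V+\sum_r\kappa_rE_r\Big).
\end{equation}
We insert \eqref{Zstar} in \eqref{E0}. If $d_0$ is small, the terms containing $E_r$ on the right-hand side add up to at most $2\eps\sum_r\kappa_rE_r$. Absorbing them, we obtain
\begin{equation}\label{E}
\sum_i\kappa_iE_i\leq(\beta_1-\eps)\sum_r\kappa_rs_rZ_r+CD(1+V).
\end{equation}
In particular $E_i$, $\Gamma_i$ and $Y^*$ are all at most $C(1+V)$.

\subsection{The loss terms and the proof of Proposition \ref{propV}}
Let $\zeta(y)$ be the integral over $I$ of $\sum_{j\neq i}\alpha_{ij}f_j$ along the $i$-characteristic starting from $y$. By \eqref{avg} and \eqref{q1},
\begin{equation}\label{zeta}
|\zeta(y)-\nu_i|\leq O(\eps)\,\nu_i+CD.
\end{equation}
We claim that
\begin{equation}\label{loss}
Y_i(f_i(t_1))\leq e^{-(1-O(\eps))\mu_i}(Z_i+\Lambda m_i)+e^{2\nu_i}\Gamma_i+CD(1+V).
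\end{equation}

If $i\notin\cS$, then $\mu_i=\nu_i$, and Duhamel's formula reads
\[
f_i^\#(\tau)=e^{-\zeta}f_i(t_0)+\frac1{\kappa_i}\sum_{j,k,l}A_{ij}^{kl}\widetilde G_i^{kl},\qquad e^{-\zeta}G_i^{kl}\leq\widetilde G_i^{kl}\leq G_i^{kl}.
\]
So \eqref{loss} follows from the subadditivity of $Y_i$, \eqref{distort} and \eqref{zeta}.

If $i\in\cS$, let $g$ solve $g'=-g\sum_{j\neq i}\alpha_{ij}f_j-\alpha_{ii}g^2$ along the characteristic, with
\[
g(0)=\frac{Z_i+\Lambda m_i}{1+\theta}\geq\|f_i(t_0)\|_\infty.
\]
The sum of $g$ and of the accumulated gain is a supersolution of the equation for $f_i^\#$. Hence $f_i^\#(\tau)\leq g(\tau)+\Gamma_i/(1+\theta)$. Solving the linear equation for $1/g$, we find
\[
g(\tau)\leq\frac{e^{-\zeta}g(0)}{1+\alpha_{ii}\tau e^{-\zeta}g(0)}.
\]
Since $\zeta$ is bounded and $g(0)\geq\Lambda m_i/2$, for $\Lambda$ large the denominator is at least $1+2(\mu_i-\nu_i)\geq e^{\mu_i-\nu_i}$. This proves \eqref{loss}.

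By \eqref{q2}, $q_i^2\leq CD(m_is_i+D)$, so that $m_i(t_1)\geq m_i-q_i\geq(1-\eps s_i)m_i-CD$. With \eqref{loss} and \eqref{Gamma} this gives
\[
Y_i(f_i(t_1))-\Lambda m_i(t_1)\leq e^{-(1-O(\eps))\mu_i}Z_i+e^{2\nu_i}E_i+\Lambda m_i\big(e^{-\beta_2\mu_i}+\beta_1e^{2\nu_i}s_i-1\big)+CD(1+V).
\]
The third term on the right is nonpositive by \eqref{elem}. Besides, \eqref{q1} gives $\nu_i(t_1)\geq(1-\eps)\nu_i-CD$. Therefore
\[
e^{-3\nu_i(t_1)}Z_i(t_1)\leq e^{-\beta_2\mu_i}e^{-3\nu_i}Z_i+E_i+CD(1+V).
\]
We multiply by $\kappa_i$, sum over $i$, and use \eqref{E} and then \eqref{elem}. We get
\begin{equation}\label{ISS}
V(f(t_1))+\eps\sum_i\kappa_is_iZ_i\leq V+CD(1+V),
\end{equation}
which proves Proposition \ref{propV}.\qed

\subsection{End of the proof}\label{secend}
Let $[0,t]$ be an interval of existence. We divide it into consecutive windows with $|I|\leq\tau$ and $D(I)\leq d_0$, in such a way that one of these is an equality on each window but the last. By \eqref{entropy}, $\sum D(I)\leq H_0$, so at most $1+H_0/d_0$ windows are shorter than $\tau$. Across each of these, $1+V$ is multiplied by at most a constant, by \eqref{crude}. Across each of the others it is multiplied by at most $e^{CD(I)}$. Hence $1+V(f(t))\leq C(1+V(f^0))$, which is \eqref{mainbound}. By Theorem \ref{thwp} the solution is global.\qed

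\section{Proof of Theorem \ref{thasym}}\label{secasym}
From now on $f$ is bounded on $[0,\infty)\times\T$, and the constants may depend on $f^0$. The next lemma says that free waves in collisional balance are constant. It is proved in Appendix \ref{appR}.

\begin{lem}\label{lemR}
For every $K\geq1$ there exist $T\geq\tau$ and $C>0$ with the following property. Let $(i,j,k,l)$ be a collision, let $\rho\in[0.99,1.01]$, and let $p_r\leq K$, $r\in\{i,j,k,l\}$, be probability densities on $\T$. Then
\[
\max_r\|p_r-1\|_2\leq C\,\|p_ip_j-\rho\,p_kp_l\|_{L^2((0,T)\times\T)},
\]
where on the right-hand side $p_r$ is evaluated at $x-c_rt$.
\end{lem}

\subsection{Proof of (i)}
For every $\eps$ we have $D([t,t+P/\eps])\to0$ as $t\to\infty$. Thus \eqref{balance}, used with $\eps$ arbitrarily small, shows that the limit points of $m(t)$ are equilibria.

We now return to the parameters of Section \ref{secbound}, and we may assume that the term $O(\eps)$ in \eqref{balance} is at most $1/200$. Let $T$ be given by Lemma \ref{lemR} with $K=2\Lambda+1$. For large $t_0\in\tau\mathbb N$ we consider $I=[t_0,t_0+\tau]$ and set
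\[
e=e(t_0)=D([t_0,t_0+T])+\sum_rs_rZ_r^*.
\]
By \eqref{ISS}, \eqref{Zstar} and \eqref{E}, $\sum_{t_0}e(t_0)<\infty$. We claim that for every $\eta\in(0,1]$ and every collision $(i,j,k,l)$, along almost every $i$-characteristic,
\begin{equation}\label{claim}
\int_I|f_kf_l-m_km_l|\,dt+\mathbf 1_{j\neq i}\int_If_i\,|f_j-m_j|\,dt\leq\eta\,m_im_j+C_\eta e.
\end{equation}

We have $f_i\leq Z_i^*+2\Lambda m_i$ on $I$, and $m_j\leq Cs_i$. So by \eqref{gain}, \eqref{balance} and \eqref{avg}, the left-hand side of \eqref{claim} is always at most $C(m_im_j+e)$. It thus suffices to treat the case $m_im_j>Le$, where $L$ is large and depends on $\eta$. Below, limits are taken as $L\to\infty$ and are uniform in $t_0$.

By \eqref{balance}, $\rho=m_km_l/(m_im_j)$ lies in $[0.99,1.01]$ for large $L$. Let $r\in\{i,j,k,l\}$ and let $r'$ be the other member of its pair. Then $e\leq Cm_rm_{r'}/L$ and $m_{r'}Z_r^*\leq Ce$. So $Z_r^*\leq m_r$ for large $L$, and $\|F_r\|_\infty\leq Km_r$.

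Let $p_r=f_r(t_0)/m_r$. By \eqref{q1} for the window $[t_0,t_0+T]$, the difference between $f_r/m_r$ and the free wave issued from $p_r$ tends to $0$ in $L^1$ on this window. By the definition of $e$, the function $(\sqrt{f_if_j}-\sqrt{f_kf_l})/\sqrt{m_im_j}$ tends to $0$ in $L^2$ there. Hence $p_ip_j-\rho p_kp_l$ tends to $0$ in measure, and therefore in $L^2$ since it is bounded. Lemma \ref{lemR} gives $\|p_r-1\|_2\to0$. For $r\neq i$, \eqref{avg} then shows that along the $i$-characteristics
\[
\int_I|f_r-m_r|\,dt\leq(\tau+P)\big(m_r\|p_r-1\|_1+q_r\big)=o(m_r).
\]
Together with $\|F_r\|_\infty\leq Km_r$, this proves \eqref{claim}.

By \eqref{claim}, on the window $I$ we have
\[
\partial_tf_i^\#=g_i-\frac{\nu_i}\tau f_i^\#-\alpha_{ii}(f_i^\#)^2+d(t,y),\qquad\int_0^\tau|d(t,y)|\,dt\leq\eta\,m_i\sum_j\alpha_{ij}m_j+C_\eta e,
\]
where $g_i=\kappa_i^{-1}\sum_{j,k,l} A_{ij}^{kl}m_km_l$ does not depend on $y$. Let $\omega(t)$ be the essential oscillation of $f_i(t,\cdot)$. We compare two characteristics and distinguish three cases.
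\begin{itemize}
\item If $i\in\cS$, the difference $w$ between the two values of $f_i^\#$ is damped at rate at least $\alpha_{ii}|w|$. Hence
\[
\omega(t_0+\tau)\leq\frac{\omega(t_0)}{1+\alpha_{ii}\tau\,\omega(t_0)}+C\eta+C_\eta e.
\]
Taking the upper limit and then letting $\eta\to0$, we get $\omega(t_0)\to0$.
\item If $i\notin\cS$ and $\sum_{t_0}\nu_i(t_0)=\infty$, then, as $\nu_i$ is bounded,
\[
\omega(t_0+\tau)\leq e^{-\nu_i}\omega(t_0)+C\eta\,(1-e^{-\nu_i})+C_\eta e.
\]
Iterating gives $\limsup\omega(t_0)\leq C\eta$, so again $\omega(t_0)\to0$.
\item If $i\notin\cS$ and $\sum_{t_0}\nu_i(t_0)<\infty$, then $\int_0^\tau|\partial_tf_i^\#|\,dt\leq C(\nu_i+e)$, which is summable. So $f_i(t,\cdot+c_it)$ converges in $L^\infty$, and we take for $\Phi_i$ its limit minus the mean of this limit.
\end{itemize}
In the first two cases $\omega(t)\leq\omega(t_0)+C\eta+C_\eta e$ for $t\in I$. Hence $\omega(t)\to0$, and we take $\Phi_i=0$.\qed

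\subsection{Proof of (ii)}
Assume that $\min_im_i(t)$ does not tend to $0$. By (i), some limit point $M$ of $m(t)$ is a Maxwellian. For any Maxwellian, the vector $(\kappa_i\log M_i)_i$ is orthogonal to $\Sigma$. So a second Maxwellian $M'\in m(0)+\Sigma$ would satisfy $\sum_i\kappa_i(M_i-M_i')\log(M_i/M_i')=0$, that is $M'=M$. This is the classical argument of \cite{HJ}. Thus $M$ is isolated in the set of limit points, which is connected, and $m(t)\to M$. The same orthogonality gives
\[
H(f)-H(M)=\sum_i\kappa_i\av{f_i\log(f_i/M_i)-f_i+M_i}.
\]
Since $f$ is bounded, this quantity is equivalent to $\|f-M\|_2^2$.

For large $t_0$ the densities $p_r=f_r(t_0)/m_r$ are bounded by a fixed $K$, and $\rho=m_km_l/(m_im_j)$ is close to $1$ for every collision. Let $T$ be given by Lemma \ref{lemR} and let $D=D([t_0,t_0+T])$. As $f$ is bounded, $f_if_j-f_kf_l$ and $Q(f)$ have $L^2$ norm at most $C\sqrt D$ on this window. Replacing each $f_r$ by the free wave with the same value at $t_0$, we get $\|p_ip_j-\rho p_kp_l\|_{L^2}\leq C\sqrt D$. Lemma \ref{lemR} gives $\|p_r-1\|_2\leq C\sqrt D$ for every species, and then $|\rho-1|\leq C\sqrt D$ for every collision.

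Write $m-M$ as a combination of the generators of $\Sigma$, with coefficients bounded by $C|m-M|$. We obtain
\[
|m-M|^2\leq C\sum_i\kappa_i(m_i-M_i)\log\frac{m_i}{M_i}\leq C|m-M|\max|\log\rho|\leq C|m-M|\sqrt D.
\]
Altogether, by \eqref{entropy},
\[
H(f(t_0))-H(M)\leq CD\leq C\big(H(f(t_0))-H(f(t_0+T))\big).
\]
Hence $u=f-M$ decays exponentially in $L^2$.

It remains to pass to the sup norm. We have
\[
(\partial_t+c_i\partial_x)u_i+(\gamma_i+\alpha_{ii}f_i)u_i=d_i,\qquad\gamma_i=\sum_j\alpha_{ij}M_j>0,\qquad|d_i|\leq C\sum_{k\neq i}|u_k|.
\]
Let $J$ be a time interval of length at most one. Since $|Q(f)|\leq C|u|$, the supremum over $J$ of $|u_k|$ along the $k$-characteristics has $L^1$ norm at most $C\sup_J\|u\|_1$. By \eqref{avg}, the same bound holds for $\int_J|d_i|\,dt$ along the $i$-characteristics. For $0<\gamma<\min_i\gamma_i$, Duhamel's formula now gives the ISS estimate with fading memory
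\[
\|u(t)\|_\infty\leq e^{-\gamma t}\|u(0)\|_\infty+C\sup_{s\in[0,t]}e^{-\gamma(t-s)}\|u(s)\|_1.
\]
With the exponential decay in $L^2$, this proves \eqref{expo}.\qed

\section*{Conclusion}
Treating the entropy production as a disturbance, in a way that resembles the ISS estimates of \cite{BCH}, gives a uniform bound and the sup norm asymptotics of all bounded nonnegative periodic solutions of strictly hyperbolic discrete Boltzmann equations. The proof uses both the periodicity and the distinctness of the speeds. Models with repeated speeds, and bounded data on the line which are neither periodic nor integrable, are not covered.

\appendix
\section{Proof of Lemma \ref{lemF}}\label{appF}
Let $R_\phi(h)=\av{\phi\,\phi(\cdot+h)}$. Its Fourier coefficients are $|\widehat\phi(\xi)|^2$, so $\|R_\phi\|_2=[\phi]$.

\medskip\noindent(i) Let $z_\xi=|\widehat p(\xi)|^2=z_{-\xi}\in[0,1]$. The function $R_p$ is a probability density, and
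\[
2(1-z_\xi)=\int_\T|1-e^{2\pi\mathrm i\xi h}|^2R_p(h)\,dh.
\]
By the triangle inequality, $\xi\mapsto\sqrt{1-z_\xi}$ is subadditive. The set $E=\{\xi\geq1:z_\xi\geq7/8\}$ is finite. Let $E'$ be its complement in the positive integers. If $\xi\in E$, then $\xi+\max E\in E'$ and $z_{\xi+\max E}\geq1/2$. Hence $\sum_Ez_\xi\leq\#E\leq2\sum_{E'}z_\xi$, and
\[
\sum_{\xi\geq1}z_\xi(1-z_\xi)\geq\frac18\sum_{E'}z_\xi\geq\frac1{24}\sum_{\xi\geq1}z_\xi.
\]
This is (i).

\medskip\noindent(ii) Let $u=c_i-c_k$ and $w=c_i-c_l$. We expand $\tau^2\|\Pi_i^{kl}(\phi,\psi)\|_2^2$ as an integral in $(y,t,t')$ and set $h=t'-t$. For fixed $h$, the variable $t$ runs over an interval of length $\tau-|h|$. After the translation $y\mapsto y-ut$, we can apply \eqref{avg} with the speed $w-u=c_k-c_l$. This gives
\[
\tau^2\|\Pi_i^{kl}(\phi,\psi)\|_2^2\leq\int_{-\tau}^\tau\Big((\tau-|h|)R_\phi(uh)R_\psi(wh)+P\,R_{|\phi|}(uh)R_{|\psi|}(wh)\Big)dh.
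\]
By \eqref{avg} again,
\[
\int_{-\tau}^\tau(\tau-|h|)R_\phi(uh)^2dh=\int_0^\tau\!\!\int_0^\tau R_\phi(u(t'-t))^2dt'dt\leq\tau(\tau+P)[\phi]^2,
\]
and $\int_{-\tau}^\tau R_{|\phi|}(uh)^2dh\leq3\tau[\,|\phi|\,]^2$. The same bounds hold for $\psi$. We conclude with the Cauchy--Schwarz inequality and $[\phi]\leq[\,|\phi|\,]$.\qed

\section{Proof of Lemma \ref{lemB}}\label{appB}
Since $b_k$ is nonincreasing in $\lambda$, the three estimates can be proved separately. By \eqref{q1}, $q_k\leq\eta m_k+C_\eta D$ for every $\eta>0$. In particular $b_k\leq2m_k+CD$.

\medskip\noindent\emph{Proof of \eqref{b1}.} This is clear if $m_k\leq\sigma/2$. Otherwise \eqref{tail} gives $b_k\leq C/\log(\lambda\sigma/2)+q_k$, and we take $\lambda$ large and $\eta$ small.

\medskip\noindent\emph{Proof of \eqref{b2}.} By \eqref{Nij},
\[
\lambda m_k\av{(\uF_k-\lambda m_k)_+}\leq\av{\uF_k^2}\leq N_{kk}/\tau\leq C(m_k^2+D).
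\]
We conclude with $b_k\leq\av{(\uF_k-\lambda m_k)_+}+q_k$.

\medskip\noindent\emph{Proof of \eqref{b3}.} If $m_j\leq\sigma/4$, then \eqref{balance} gives $b_km_l\leq4m_im_j+CD\leq\sigma m_i+CD$. Let now $m_j>\sigma/4$. If $i=j$, then $m_i>\sigma/4$, and \eqref{b3} follows from \eqref{b1} with a smaller $\sigma$. If $k=l$, it follows from \eqref{b2} with a smaller $\sigma$ and from \eqref{balance}.

There remains the case of four distinct indices. For $z\geq2$,
\[
f_kf_l\leq2zf_i+2f_i(f_j-z)_++2\big(\sqrt{f_kf_l}-\sqrt{f_if_j}\big)^2.
\]
We integrate this along the $k$-characteristic starting from $y$ and use \eqref{avg}. The left-hand side gives at least $(\tau-P)\av{\uF_l}\uF_k(y)$, where $\av{\uF_l}\geq m_l/2-CD$. The first term on the right gives at most $Cz(m_i+D)$. The other two give a function of $y$ whose mean is at most $C\av{F_i}\av{(F_j-z)_+}+CD$. By \eqref{tail} and \eqref{q1}, we obtain
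\[
m_l\uF_k(y)\leq Czm_i+R(y),\qquad R\geq0,\qquad\av R\leq\frac{Cm_i}{\log z}+C_zD.
\]
Choose $z$ such that $C/\log z\leq\sigma/2$. By \eqref{balance} and $m_j>\sigma/4$, we have $m_i\leq8m_km_l/\sigma+C_\sigma D$. Hence, for $\lambda\geq8Cz/\sigma$,
\[
m_l\av{(\uF_k-\lambda m_k)_+}\leq\frac\sigma2m_i+C_\sigma D.
\]
Finally $m_lq_k\leq\eta m_km_l+C_\eta D\leq\sigma m_i/2+C_\sigma D$ for $\eta$ small, by \eqref{balance}. Adding the last two estimates gives \eqref{b3}.\qed

\section{Proof of Lemma \ref{lemR}}\label{appR}
Let $v_r=p_r-1$, $\mathsf v=\max_r\|v_r\|_2\leq K$ and $\eta=P/T$. Let $\Delta$ be the norm on the right-hand side of the inequality to be proved, and let $|\phi|_*$ be the $L^2$ distance from $\phi$ to the constants. We average $p_ip_j-\rho p_kp_l$ over $(0,T)$ along the $i$-characteristics. The result has $L^2$ norm at most $\Delta/\sqrt T$.

If $j\neq i$, then by \eqref{avg} the average of $p_ip_j$ differs from $p_i$ by at most $K\eta\mathsf v$. If $j=i$ it equals $p_i^2$, and $|p_i^2|_*\geq\|v_i\|_2$ because $\av{p_i^2v_i}=\av{(p_i+1)v_i^2}\geq\|v_i\|_2^2$. In both cases its distance to the constants is at least $\|v_i\|_2-K\eta\mathsf v$.

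The average of $p_kp_l$ differs by at most $2\eta\mathsf v$ from $1+\Pi_i^{kl}(v_k,v_l)$, where $\Pi_i^{kl}$ is now taken over $(0,T)$. If $k=l$, \eqref{avg} gives $|\Pi_i^{kl}(v_k,v_l)|_*\leq K\eta\mathsf v$. If $k\neq l$, Lemma \ref{lemF} gives $\|\Pi_i^{kl}(v_k,v_l)\|_2^2\leq(\theta+4\eta K^2)\mathsf v^2$. Therefore, with an absolute constant $C$,
\[
\|v_i\|_2\leq\big(\rho\sqrt\theta+CK\sqrt\eta\big)\mathsf v+\Delta/\sqrt T.
\]
The same estimate holds for $v_j$. It holds for $v_k$ and $v_l$ with $1/\rho$ and $\Delta/\rho$ in place of $\rho$ and $\Delta$. Since $\sqrt\theta<0.99$, the lemma follows for $T$ large.\qed

\begin{thebibliography}{99}
\bibitem{BCH} G. Bastin, J.-M. Coron and A. Hayat. Input-to-State Stability in sup norms for hyperbolic systems with boundary disturbances. \emph{Nonlinear Anal.}, 208:112300, 2021.
\bibitem{Beale85} J. T. Beale. Large-time behavior of the Broadwell model of a discrete velocity gas. \emph{Comm. Math. Phys.}, 102:217--235, 1985.
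\bibitem{Beale86} J. T. Beale. Large-time behavior of discrete velocity Boltzmann equations. \emph{Comm. Math. Phys.}, 106:659--678, 1986.
\bibitem{BCP} A. Biryuk, W. Craig and V. Panferov. Strong solutions of the Boltzmann equation in one spatial dimension. \emph{C. R. Math. Acad. Sci. Paris}, 342:843--848, 2006.
\bibitem{Bony} J.-M. Bony. Solutions globales born\'ees pour les mod\`eles discrets de l'\'equation de Boltzmann, en dimension 1 d'espace. \emph{Journ\'ees \'Equations aux d\'eriv\'ees partielles}, 1987.
\bibitem{BGI} C. Bose, P. Grzegorczyk and R. Illner. Asymptotic behavior of one-dimensional discrete-velocity models in a slab. \emph{Arch. Rational Mech. Anal.}, 127:337--360, 1994.
\bibitem{Broadwell} J. E. Broadwell. Shock structure in a simple discrete velocity gas. \emph{Phys. Fluids}, 7:1243--1247, 1964.
\bibitem{CK} H. Cabannes and S. Kawashima. Le probl\`eme aux valeurs initiales en th\'eorie cin\'etique discr\`ete. \emph{C. R. Acad. Sci. Paris S\'er. I}, 307:507--511, 1988.
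\bibitem{DFT} L. Desvillettes, K. Fellner and B. Q. Tang. Trend to equilibrium for reaction-diffusion systems arising from complex balanced chemical reaction networks. \emph{SIAM J. Math. Anal.}, 49:2666--2709, 2017.
\bibitem{Fournier} J. J. F. Fournier. Sharpness in Young's inequality for convolution. \emph{Pacific J. Math.}, 72:383--397, 1977.
\bibitem{Gatignol} R. Gatignol. \emph{Th\'eorie cin\'etique des gaz \`a r\'epartition discr\`ete de vitesses}. Lecture Notes in Physics 36, Springer, 1975.
\bibitem{Gowers} W. T. Gowers. A new proof of Szemer\'edi's theorem. \emph{Geom. Funct. Anal.}, 11:465--588, 2001.
\bibitem{Halasz} G. Hal\'asz. Estimates for the concentration function of combinatorial number theory and probability. \emph{Period. Math. Hungar.}, 8:197--211, 1977.
\bibitem{HJ} F. Horn and R. Jackson. General mass action kinetics. \emph{Arch. Rational Mech. Anal.}, 47:81--116, 1972.
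\bibitem{Kawashima} S. Kawashima. Global solutions to the initial-boundary value problems for the discrete Boltzmann equation. \emph{Nonlinear Anal.}, 17:577--597, 1991.
\bibitem{NM} T. Nishida and M. Mimura. On the Broadwell's model for a simple discrete velocity gas. \emph{Proc. Japan Acad.}, 50:812--817, 1974.
\bibitem{PI} T. P{\l}atkowski and R. Illner. Discrete velocity models of the Boltzmann equation: a survey on the mathematical aspects of the theory. \emph{SIAM Rev.}, 30:213--255, 1988.
\bibitem{SK} Y. Shizuta and S. Kawashima. Systems of equations of hyperbolic-parabolic type with applications to the discrete Boltzmann equation. \emph{Hokkaido Math. J.}, 14:249--275, 1985.
\bibitem{Slemrod} M. Slemrod. Large time behavior of the Broadwell model of a discrete velocity gas with specularly reflective boundary conditions. \emph{Arch. Rational Mech. Anal.}, 111:323--342, 1990.
\bibitem{Tartar76} L. Tartar. Existence globale pour un syst\`eme hyperbolique semi-lin\'eaire de la th\'eorie cin\'etique des gaz. \emph{S\'eminaire Goulaouic--Schwartz}, 1975--1976.
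\bibitem{TartarBook} L. Tartar. \emph{From Hyperbolic Systems to Kinetic Theory: A Personalized Quest}. Springer, 2008.
\bibitem{Wynter} D. Wynter. Global well-posedness and large data estimates for the 1D Boltzmann equation. arXiv:2305.07626, 2023.
\bibitem{Zhu} Y. Zhu. Unconditional pointwise bounds for the hard-sphere Boltzmann equation in space dimension one. arXiv:2612.02164, 2026.
\end{thebibliography}
\end{document}
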